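\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\st}{\; | \;}
\newcommand{\rs}{{\upharpoonright}}

\title{Uniform distribution, Wiener tests, and stochasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A real $x$ is \emph{UD random} if $(a_n x)$ is uniformly distributed modulo one whenever $(a_n)$ is a computable sequence of distinct integers. Avigad proved that Schnorr randomness implies UD randomness. We show that it suffices for $x$ to be Schnorr random against gamblers who pay an arbitrarily small commission on their stakes, and that this weaker hypothesis also covers the nonlinear sequences of Koksma's theorem. We then give an exact condition: UD randomness is Schnorr randomness restricted to tests that are bounded in the Wiener algebra. We also show that Kolmogorov--Loveland stochasticity implies UD randomness, that Church stochasticity does not, and that the binary digits of a UD random real can have any prescribed sublinear excess of ones. These results answer the questions left open in Avigad's paper.
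\end{abstract}

\maketitle

\section{Introduction}
\label{introduction:section}

Write $e(t)$ for $e^{2\pi i t}$. A sequence $(y_n)$ of reals is \emph{uniformly distributed modulo one} if its fractional parts fall in each subinterval of $[0,1]$ with limiting frequency equal to the length of that subinterval. By Weyl's criterion, this happens exactly when $N^{-1}\sum_{n \leq N} e(h y_n) \to 0$ for each integer $h \neq 0$. Weyl \cite{weyl} proved that, for any distinct integers $a_n$, the sequence $(a_n x)$ has this property for almost all $x$.

There is also a nonlinear version. A \emph{Koksma sequence} is a sequence of continuously differentiable functions $u_n : [0,1] \to \RR$ such that, for some $K > 0$ and all $m \neq n$, the function $u_n' - u_m'$ is monotone and has absolute value at least $K$. Koksma proved the following (see \cite[Chapter 1, Theorem 4.3]{kn}):

\begin{theorem}
If $(u_n)$ is a Koksma sequence, then $(u_n(x))$ is uniformly distributed modulo one for almost all $x$.
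\end{theorem}

Avigad \cite{avigad} calls $x \in [0,1]$ \emph{UD random} if it satisfies the conclusion of Weyl's theorem for all computable sequences of distinct integers. His main theorem is that Schnorr random reals are UD random. He also constructs a UD random real that is not Kurtz random, that is, one lying in an effectively closed null set. Figueira, Miller, and Nies \cite[Section 5]{blog} extended the main theorem to separated sequences of real multipliers. Becher and Grigorieff \cite{bg} extended it to all \emph{effective} Koksma sequences, those for which $(u_n)$ and $(u_n')$ are computable. Both extensions keep the hypothesis of Schnorr randomness. Zhao \cite{zhao} has shown that effective Hausdorff dimension one suffices for integer sequences of polynomial growth, though not in general. For the relationship with genericity, see Calvert and Franklin \cite{cf}.

This paper determines how much randomness Weyl's theorem needs. Section~\ref{sufficient:section} proves the theorem of Becher and Grigorieff, and hence that of Avigad, under a strictly weaker hypothesis, \emph{almost Schnorr randomness}. Section~\ref{exact:section} gives a condition that is both necessary and sufficient for UD randomness. It follows that increasing integer sequences and separated real sequences define the same notion, which answers a question in \cite[Section 5]{blog}.

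Section~\ref{stochastic:section} locates UD randomness among the classical notions of stochasticity. Every Kolmogorov--Loveland stochastic real is UD random, but some Mises--Wald--Church stochastic real is not. The example answers a question of Avigad, as well as one of Ko and Miller \cite{km}.

Section~\ref{bias:section} shows that Koksma's theorem holds for every measure whose conditional digit probabilities tend to $1/2$, however slowly. In particular, it holds for a measure on the reals in whose binary expansions the zeros never outnumber the ones. Avigad suspected this in the case of Weyl's theorem. It also follows that the converse of the theorem of Becher and Grigorieff fails, a point they left open.

\section{A weaker sufficient condition for UD randomness}
\label{sufficient:section}

We identify $x = \sum_{j \geq 0} x_j 2^{-j-1}$ with its sequence of binary digits. (Dyadic rationals have none of the randomness properties considered here, so their two expansions cause no trouble.) We write $x \rs n$ for the first $n$ digits and $r_j$ for $2x_j - 1$. The closed dyadic interval determined by a string $\sigma$ is denoted by $I_\sigma$. An \emph{order} is a computable, nondecreasing, unbounded function from $\NN$ to $\NN$.

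For rational $\delta \in (0,1)$, a \emph{$\delta$-supermartingale} is a nonnegative function $M$ on binary strings such that
\begin{equation}
\label{super:eq}
M(\sigma) \geq \frac{M(\sigma 0) + M(\sigma 1)}{2} + \delta \, \frac{|M(\sigma 1) - M(\sigma 0)|}{2}.
\end{equation}
It describes the capital of a gambler who pays the fraction $\delta$ of each stake as a commission. Equivalently, $M(\sigma) \geq (1-p) M(\sigma 0) + p M(\sigma 1)$ whenever $|2p - 1| \leq \delta$. We call $x$ \emph{almost Schnorr random} if, for every such $\delta$, every computable $\delta$-supermartingale $M$, and every order $h$, we have $M(x \rs n) < h(n)$ for all large $n$. This is Schnorr randomness, in the sense of de Cooman and De Bock \cite{dcdb}, for every interval forecast with $1/2$ in its interior. The word ``almost'' is borrowed from \cite{persiau}.

Taking $\delta = 0$ instead gives the usual martingale characterization of Schnorr randomness \cite[Section 7.1]{dh}. So every Schnorr random real is almost Schnorr random. We will see in Section~\ref{bias:section} that the converse fails. Our first main result is the following.

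\begin{theorem}
\label{main:thm}
If $x$ is almost Schnorr random, then $(u_n(x))$ is uniformly distributed modulo one for every effective Koksma sequence $(u_n)$. In particular, $x$ is UD random.
\end{theorem}

The usual estimate for the measure of the exceptional set does not suffice here, because it says nothing about the commission. Instead we convert a large exponential sum of length $N$ into a gain of order $\log N$, obtained with bounded stakes whose total is also of order $\log N$. We begin with a routine lemma on combining strategies.

\begin{lemma}
\label{glue:lemma}
Fix $\delta$ and $c > 0$. Let $(M_k)$ be a computable sequence of $\delta$-supermartingales with initial values at most $1$, and let $(n_k)$ be a computable sequence of natural numbers. If $x$ is almost Schnorr random, then $M_k(x \rs n_k) < 2^{ck}$ for all large $k$.
\end{lemma}

\begin{proof}
We may take $c$ rational. Stop $M_k$ at length $n_k$. After doing so, we may enlarge the $n_k$ so that they increase. Since $M_k(\sigma) \leq 2^{|\sigma|}$, the sum $M = \sum_k 2^{-ck/2} M_k$ is a computable $\delta$-supermartingale. Let $h(n) = 2^{\lfloor ck/2 \rfloor}$, where $k$ is least with $n \leq n_k$. Then $M_k(x \rs n_k) \geq 2^{ck}$ implies $M(x \rs n_k) \geq h(n_k)$.
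\end{proof}

The next lemma sums van der Corput's inequality over dyadic window lengths. The important point is (c): no single scale of frequencies receives more than a bounded weight.

\begin{lemma}
\label{weights:lemma}
Let $N \geq 2$ and $\ell = \lfloor \log_2 N \rfloor + 1$. For $1 \leq m < n \leq N$ put
\[
w_{mn} = \frac{4}{N} \sum_{0 \leq i < \ell} \frac{\max(2^i - (n-m), 0)}{4^i}.
\]
\begin{enumerate}
\item[(a)] We have $w_{mn} \leq 8/(N(n-m))$ and $\sum_{m<n} w_{mn} \leq 2\ell$.
\item[(b)] For any reals $y_1, \ldots, y_N$,
\[
\ell \, \Bigl| \frac{1}{N} \sum_{n} e(y_n) \Bigr|^2 \leq 4 + \sum_{m<n} w_{mn} \cos 2\pi (y_n - y_m).
\]
\item[(c)] If $\xi_1 < \cdots < \xi_N$ and $s > 0$, the pairs with $s \leq \xi_n - \xi_m < 2s$ have total weight at most $32$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\sum_{2^i > h} 2^{-i} \leq 2/h$ and $\sum_{1 \leq h < H} (H-h) \leq H^2/2$.

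For (b), let $z_n = e(y_n)$ for $1 \leq n \leq N$, and let $z_n = 0$ otherwise. For $H \leq N$ we have $H \sum_n z_n = \sum_r (z_r + \cdots + z_{r+H-1})$, with at most $2N$ nonzero terms in the outer sum. By the Cauchy--Schwarz inequality,
\[
H^2 \Bigl| \sum_n z_n \Bigr|^2 \leq 2N \Bigl( HN + 2 \sum_{m<n} \max(H - (n-m), 0) \cos 2\pi(y_n - y_m) \Bigr).
\]
Divide by $H^2N^2$ and sum over $H = 1, 2, 4, \ldots, 2^{\ell-1}$.

For (c), let $\nu_r$ be the number of the $\xi_n$ in $(rs - 2s, rs + 2s)$, where $r$ is an integer. Then $\sum_r \nu_r \leq 4N$. Each pair in question satisfies $\xi_m < rs \leq \xi_n$ for some $r$, and then $n - m < \nu_r$. For given $r$ and $h$, at most $h$ such pairs have $n - m = h$. By (a), the total weight is at most $(8/N) \sum_r \nu_r \leq 32$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
We may assume $K \leq 1$. Put $S_N = N^{-1} \sum_{n \leq N} e(u_n(x))$. Nonzero integer multiples of an effective Koksma sequence are again such sequences, so it suffices to show that $S_N \to 0$. Fix a rational $\theta > 1$ and put $N_k = \lceil \theta^k \rceil$ for $k \geq 1$. Since
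\[
\limsup_N |S_N| \leq \limsup_k |S_{N_k}| + \theta - 1
\]
and $\theta$ is arbitrary, it suffices to show that $S_{N_k} \to 0$. Below, $C$ denotes constants depending only on $K$ and $\theta$. The number $\ell_k = \lfloor \log_2 N_k \rfloor + 1$ lies between two positive constant multiples of $k$.

For each $k$, relabel $u_1, \ldots, u_{N_k}$ so that their derivatives at $0$ increase. This can be done effectively. Differences of derivatives never vanish, so for $m < n$ we then have $u_n' - u_m' \geq K(n-m)$ on all of $[0,1]$. Let $V_k$ be the list of the differences $v = u_n - u_m$ with $m < n$, give $v$ the weight $w_v = w_{mn}$, and put
\[
T_k = \sum_{v \in V_k} w_v \cos 2\pi v.
\]
By Lemma~\ref{weights:lemma}(b),
\begin{equation}
\label{gain:eq}
T_k(x) \geq \ell_k |S_{N_k}|^2 - 4.
\end{equation}

For continuous $f$, write $f[\sigma]$ for the mean of $f$ on $I_\sigma$, and put $Df(\sigma) = (f[\sigma 1] - f[\sigma 0])/2$. Then
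\[
f[x \rs (j+1)] - f[x \rs j] = r_j \, Df(x \rs j).
\]
We will use the numbers $DT_k(x \rs j)$ as stakes, so we need to bound them.

Let $f = \cos 2\pi v$ with $v \in V_k$. Since $v'$ is monotone, the second mean value theorem gives $|\int_I f| \leq 1/\inf_I v'$ for every interval $I \subseteq [0,1]$. By Lemma~\ref{weights:lemma}(a), for $|\sigma| = j$ we therefore have
\begin{equation}
\label{start:eq}
|T_k[\sigma]| \leq \sum_{h \geq 1} \frac{8}{h} \min\Bigl(1, \frac{2^j}{Kh}\Bigr) \leq C(j+1).
\end{equation}
Using also $|f'| \leq 2\pi v'$, we have
\[
|Df(\sigma)| \leq \min\Bigl(1, \; 2\pi \, 2^{-j} \sup_{I_\sigma} v', \; 2^{j+1} / \inf_{I_\sigma} v' \Bigr).
\]
Let $\rho_v(\sigma)$ be the oscillation of $\log_2 \min(v', 4^j)$ on $I_\sigma$, and let $\psi(s) = \min(s, 1/s)$. For $\sigma = x \rs j$ it follows that
\begin{equation}
\label{single:eq}
|Df(\sigma)| \leq C \bigl( \psi(2^{-j} v'(x)) + 2^{-j} + \rho_v(\sigma) \bigr).
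\end{equation}
Indeed, this is trivial if $\rho_v(\sigma) \geq 1$. Otherwise, either $v'$ stays within a factor of two of $v'(x)$ on $I_\sigma$, or $v' \geq 4^j/2$ throughout $I_\sigma$.

Next we show that the terms $\rho_v$ are negligible along $x$. By monotonicity, $\rho_v(\sigma)$ can be computed from the endpoints of $I_\sigma$, and $\sum_{|\sigma| = j} \rho_v(\sigma) \leq 2j + \log_2(1/K)$. For $|\sigma| = j \geq 1$ put
\[
R(\sigma) = \sum_{k \leq 2^{j/8}} \sum_{v \in V_k} w_v \rho_v(\sigma).
\]
Then $\sum_{|\sigma| = j} R(\sigma) \leq C_0 j 2^{j/4}$ for some integer $C_0$. For $|\tau| \leq j$ define
\[
M_j'(\tau) = \frac{2^{j/2}}{C_0 j} \, 2^{-3(j - |\tau|)/4} \sum_{\sigma \succeq \tau, \, |\sigma| = j} R(\sigma),
\]
and stop $M_j'$ at length $j$. Its initial value is at most $1$. It is a $\frac18$-supermartingale, because for $\delta = \frac18$ the right side of (\ref{super:eq}) is at most $\frac{9}{16}(M(\sigma 0) + M(\sigma 1))$, and $\frac{9}{16} < 2^{-3/4}$. Lemma~\ref{glue:lemma} with $c = \frac18$ gives $R(x \rs j) \leq 2^{-j/4}$ for all large $j$.

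Let $J_k = \lceil 8 \log_2 k \rceil$. Summing (\ref{single:eq}), we find that for all large $k$ and all $j \geq J_k$,
\[
|DT_k(x \rs j)| \leq C \sum_{v \in V_k} w_v \psi(2^{-j} v'(x)) + C 2^{-j/4}.
\]
Group the terms by the dyadic range containing $2^{-j} v'(x)$. Lemma~\ref{weights:lemma}(c), with $\xi_n = u_n'(x)$, shows that the sum over $v$ is at most $128$. Moreover $\sum_j \psi(2^{-j}s) \leq 4$ for every $s > 0$, and $\sum_v w_v \leq 2\ell_k$. So there is an integer $B \geq 1$ such that, for all large $k$,
\begin{equation}
\label{stakes:eq}
\sup_{j \geq J_k} |DT_k(x \rs j)| \leq B \quad \mbox{and} \quad \sum_{j \geq J_k} |DT_k(x \rs j)| \leq B \ell_k.
\end{equation}

Now suppose that $|S_{N_k}| > \varepsilon$ for infinitely many $k$, where $\varepsilon \in (0,1)$ is rational. Put $\delta = \varepsilon^2/(4B)$ and $t = \varepsilon^2/(16B^2)$, and let $d_k(\sigma)$ be the point of $[-B,B]$ nearest to $DT_k(\sigma)$. Define $M_k(\sigma) = 1$ for $|\sigma| \leq J_k$, and for $|\sigma| \geq J_k$ and $b \in \{0,1\}$ define
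\[
M_k(\sigma b) = M_k(\sigma) \bigl( 1 + t(2b-1) d_k(\sigma) - t \delta |d_k(\sigma)| \bigr).
\]
Each factor has the form $1 + y$ with $|y| \leq 2t|d_k(\sigma)| \leq 1/8$, and (\ref{super:eq}) holds with equality. Compute $n_k \geq J_k$ such that $T_k$ oscillates by at most $1$ on intervals of length $2^{-n_k}$. For large $k$, the inequality $\ln(1+y) \geq y - y^2$ and (\ref{stakes:eq}) give
\[
\ln M_k(x \rs n_k) \geq t \bigl( T_k[x \rs n_k] - T_k[x \rs J_k] \bigr) - t \delta B \ell_k - 4t^2B^2\ell_k.
\]
When $|S_{N_k}| > \varepsilon$, (\ref{gain:eq}) and (\ref{start:eq}) show that the right side is at least $t \varepsilon^2 \ell_k / 2 - O(\log k)$. This contradicts Lemma~\ref{glue:lemma}.
\end{proof}

\section{A necessary and sufficient condition}
\label{exact:section}

The \emph{Wiener norm} of a continuous function $f$ of period one is $\|f\|_W = \sum_a |\hat f(a)|$. A \emph{Wiener test} is a computable sequence $(P_k)$ of trigonometric polynomials, each given by a finite list of Gaussian rational coefficients, such that
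\[
\int_0^1 |P_k| \leq 2^{-k} \quad \mbox{and} \quad \sup_k \|P_k\|_W < \infty.
\]
We say that $x$ \emph{passes} the test if $P_k(x) \to 0$. Without the bound on the Wiener norms, this is a routine reformulation of Schnorr randomness. The next theorem says that this bound is the whole difference between the two notions.

\begin{theorem}
\label{exact:thm}
For $x \in [0,1]$, the following are equivalent:
\begin{enumerate}
\item $x$ is UD random.
\item $(a_n x)$ is uniformly distributed modulo one for every computable, strictly increasing sequence $(a_n)$ of positive integers.
\item $x$ passes every Wiener test.
\item $(\alpha_n x + \beta_n)$ is uniformly distributed modulo one for all computable sequences of reals $(\alpha_n)$ and $(\beta_n)$ with $\inf_{m \neq n} |\alpha_m - \alpha_n| > 0$.
\end{enumerate}
\end{theorem}

The substance is in the implication from (2) to (3). The polynomials in a test may have any number of terms and very uneven coefficients, whereas a single sequence has room for only one block of each dyadic size. We will therefore replace the polynomials by unweighted averages of prescribed sizes. As $x$ is not available to the construction, the approximations must be uniform.

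For a finite nonempty set $A$ of integers, let $S_A(t) = |A|^{-1} \sum_{a \in A} e(at)$. An \emph{average} is a trigonometric polynomial whose coefficients are nonnegative and sum to $1$. It has \emph{rank at most $d$} if there are integers $g_1, \ldots, g_d$ such that each of its frequencies has the form $\sum_i c_i g_i$ with integers $|c_i| \leq d$. The following is an instance of Maurey's sampling method.

\begin{lemma}
\label{sample:lemma}
Let $\eta > 0$, let $d$ be sufficiently large in terms of $\eta$, and let $m \geq d^2$. If $Q$ is an average of rank at most $d$ whose coefficients are at most $m^{-2}$, then there is a set $A$ of exactly $m$ integers with $\|S_A - Q\|_\infty < \eta$.
\end{lemma}

\begin{proof}
Divide $[0,1)^d$ into $d^{3d}$ cubes of side $d^{-3}$. For each cube that contains a point $(g_1 t, \ldots, g_d t) \bmod 1$, choose one such $t$. Then for every real $t$ there is a chosen $t'$ such that $|e(at) - e(at')| \leq 2\pi/d$ for all frequencies $a$ of $Q$.

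Draw $a_1, \ldots, a_m$ independently, with probabilities given by the coefficients of $Q$. The probability of a repetition is at most $\binom{m}{2} m^{-2} < 1/2$. Apply Hoeffding's inequality to real and imaginary parts. The probability that $m^{-1} \sum_i e(a_i t')$ differs from $Q(t')$ by more than $\eta/2$ at some chosen $t'$ is then at most $4d^{3d} \exp(-m\eta^2/16)$, which is less than $1/2$ for large $d$. An outcome avoiding both events gives a set with error at most $\eta/2 + 4\pi/d < \eta$.
\end{proof}

A finite set of integers is \emph{dissociated} if no nontrivial combination of its elements with coefficients in $\{-1,0,1\}$ is zero. Every element of a finite set is a combination, with such coefficients, of the elements of any maximal dissociated subset. Rudin's inequality \cite[Section 4.5]{tv} says that for each $p \geq 2$ there is a constant $C_p$ such that
\begin{equation}
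\label{rudin:eq}
\int_0^1 |S_\Lambda|^p \leq C_p |\Lambda|^{-p/2}
\end{equation}
for all nonempty dissociated $\Lambda$. Splitting a spectrum into dissociated sets and a remainder with few generators is a device of Bourgain \cite{bourgain}. We apply it at a sequence of scales.

\begin{proof}[Proof of Theorem~\ref{exact:thm}]
Clearly (4) implies (1), and (1) implies (2).

To show that (2) implies (3), suppose that $x$ fails a Wiener test $(P_k)$. The coefficients of $P_k$ have absolute value at most $2^{-k}$. Separate the positive and negative parts of their real and imaginary parts, divide by a constant, and pass to a residue class of indices modulo $34$. We may then assume that, for $k \geq 1$, the coefficients of $P_k$ lie in $[0, 2^{-34k}]$, that $P_k(0) \leq 1$, and that $|P_k(x)| > 2\varepsilon$ infinitely often, where $\varepsilon \in (0,1)$ is rational.

Let $D_i = 2^{2^i}$, and define $i(k)$ by $2^{i(k)-1} \leq k < 2^{i(k)}$. We decompose $P_k$ in steps. Begin with an $i \geq i(k)$ such that $P_k$ has fewer than $D_{i+1}$ frequencies, and work down to $i(k)$. At step $i$, as long as the frequencies of the remainder include a dissociated set $\Lambda$ of size $D_i$, subtract the largest multiple of $S_\Lambda$ that leaves the coefficients nonnegative. Each subtraction removes a frequency, so the process terminates. It computes a finite decomposition
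\[
P_k = R_k + \sum_{i \geq i(k)} P_{k,i},
\]
where $P_{k,i}$ is the total subtracted at step $i$. The frequencies of $P_{k,i}$ include no dissociated set of size $D_{i+1}$, and those of $R_k$ include none of size $D_{i(k)}$.

Let $\mathcal Q_i$ be the following computable list of at most $2^{i+1}$ averages:
\begin{itemize}
\item $(P_{k,i}/P_{k,i}(0))^{34}$, for each $k$ with $i(k) \leq i$ and $P_{k,i} \neq 0$;
\item $R_k/R_k(0)$, for each $k$ with $i(k) = i$ and $R_k(0) \geq \varepsilon$.
\end{itemize}
For large $i$, each of these has rank at most $D_{i+1} = D_i^2$. As generators we can use a maximal dissociated set of frequencies of $P_{k,i}$ or $R_k$, and then $|c_j| \leq 34$ suffices.

For large $i$, each also has coefficients at most $D_i^{-16}$. Indeed, $P_{k,i}/P_{k,i}(0)$ is a convex combination of polynomials $S_\Lambda$ with $\Lambda$ dissociated of size $D_i$. By (\ref{rudin:eq}) and convexity, its $34$th power has $L^1$ norm at most $C_{34} D_i^{-17}$, and this bounds the coefficients. In the second case, the coefficients are at most $\varepsilon^{-1} 2^{-34k} \leq \varepsilon^{-1} D_i^{-17}$.

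Suppose $|P_k(x)| > 2\varepsilon$. Since $P_k(0) \leq 1$, either $|R_k(x)| > \varepsilon$, or $|P_{k,i}(x)| > \varepsilon P_{k,i}(0)$ for some $i \geq i(k)$. Hence, for infinitely many $i$, some $Q \in \mathcal Q_i$ satisfies $|Q(x)| \geq \varepsilon^{34}$.

Put $\eta = \varepsilon^{34}/2$. For each sufficiently large $i$, assign distinct integers $r \in [2^{i+2}, 2^{i+3})$ to the members of $\mathcal Q_i$. If $r$ is assigned to $Q$, then $D_i^4 \leq 2^r < D_i^8$. So Lemma~\ref{sample:lemma}, with $d = D_i^2$ and $m = 2^r$, provides a set $A_r$ of size $2^r$ with $\|S_{A_r} - Q\|_\infty < \eta$. This inequality is semidecidable, so we can find $A_r$ by searching. For every other $r \geq 0$, let $A_r = \{1, \ldots, 2^r\}$. Then $|S_{A_r}(x)| > \eta$ infinitely often.

Translating $A_r$ does not change $|S_{A_r}(x)|$. We can therefore arrange that the sets consist of positive integers and that $\max A_r < \min A_{r+1}$. Let $(a_n)_{n \geq 1}$ enumerate their union in increasing order. Then
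\[
\Bigl| \sum_{2^r \leq n < 2^{r+1}} e(a_n x) \Bigr| > \eta 2^r
\]
for infinitely many $r$, so (2) fails.

Finally, assume (3). The points $0$ and $1$ fail the test $P_k = S_{\{1, \ldots, 4^k\}}$, so $x \in (0,1)$. Choose a twice continuously differentiable function $\varphi$, piecewise polynomial with rational data, that is supported in $(0,1)$ and equal to $1$ near $x$. Its Fourier transform on $\RR$ satisfies $\hat\varphi(\xi) = O(1/(1+\xi^2))$. Given sequences as in (4), define $f_N$ on $[0,1]$ by
\[
f_N(t) = \frac{\varphi(t)}{N} \sum_{n \leq N} e(\alpha_n t + \beta_n), \quad \mbox{so that} \quad \hat f_N(a) = \frac{1}{N} \sum_{n \leq N} e(\beta_n) \hat\varphi(a - \alpha_n).
\]
Then $\|f_N\|_W = O(1)$, and the separation of the $\alpha_n$ gives $\sup_a |\hat f_N(a)| = O(1/N)$. By Parseval's identity, $\int_0^1 |f_N| = O(N^{-1/2})$. Using the bound on $\hat\varphi$, we can compute polynomials $Q_N$ with Gaussian rational coefficients and $\|Q_N - f_N\|_W \leq 1/N$.

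Let $N_k = \lceil \theta^k \rceil$, where $\theta > 1$ is rational. If $s$ is large enough, then $(Q_{N_{sk+b}})_k$ is a Wiener test for each integer $b \in [s, 2s)$. Hence $f_{N_k}(x) \to 0$. As $\theta$ is arbitrary, $f_N(x) \to 0$. The same argument applies to $(h\alpha_n)$ and $(h\beta_n)$ for each integer $h \neq 0$, and Weyl's criterion gives (4).
\end{proof}

\section{Stochasticity and UD randomness}
\label{stochastic:section}

A \emph{selection rule} reads digits of $x$ one at a time, never the same digit twice. On the basis of what it has seen, it decides which digit to read next and whether to select it. The real $x$ is \emph{Kolmogorov--Loveland stochastic} if ones have limiting frequency $1/2$ in every infinite sequence selected by a partial computable rule. Allowing only rules that read from left to right gives \emph{Mises--Wald--Church stochasticity}. Requiring these rules to be total gives the still weaker \emph{Church stochasticity}. See \cite{dh,mmnrs} for background.

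\begin{theorem}
\label{kl:thm}
Every Kolmogorov--Loveland stochastic real is almost Schnorr random, and hence UD random.
\end{theorem}

\begin{theorem}
\label{mwc:thm}
There is a Mises--Wald--Church stochastic real that is not UD random.
\end{theorem}

A \emph{guessing rule} is a selection rule that guesses the value of each digit it selects before reading it. Its \emph{score} is the number of right guesses minus the number of wrong ones. On a Kolmogorov--Loveland stochastic real, a computable guessing rule has score $o(n)$ after $n$ guesses. To see this, select separately the digits guessed to be $0$ and those guessed to be $1$.

A gambler who wins in spite of a commission is easily turned into a \emph{randomized} guessing rule. We will take the random seed from another part of $x$, in such a way that a bad seed makes that part predictable. Reading one part of a sequence in order to bet on another is a familiar idea (see \cite{mmnrs}). What we need here is a version that uses only two rules, however large the set of seeds.

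\begin{lemma}
\label{seed:lemma}
For every $L \geq 1$ and finite nonempty set $\Omega$, there are $s$ and $H : \{0,1\}^s \to \Omega$ with the following property. For each $E \subseteq \Omega$ with $|E| \leq 2^{-2L-3}|\Omega|$, there are two guessing rules on $\{0,1\}^s$, each making exactly $L$ guesses, such that whenever $H(y) \in E$ one of them makes at most four mistakes on $y$.
\end{lemma}

\begin{proof}
Let $d$ be a large multiple of $8$, let $V = \FF_2^d$, and let $z = 2^{d/8}$. For each $b \in V$, choose an $L$-dimensional subspace $U(b)$ of $V$, independently and uniformly. Five given linearly independent vectors lie in $U(b)$ with probability at most $2^{5(L-d)}$. Consider the event that there are $A, B \subseteq V$ with $1 \leq |A| \leq |B| \leq z$ such that, for every $b \in B$, the set $U(b) \cap (A + A)$ contains five independent vectors. There are at most $2^{2di}$ pairs $(A,B)$ with $1 \leq |A| \leq |B| = i$, so this event has probability at most
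\[
\sum_{i \geq 1} \bigl( 2^{2d} z^{10} 2^{5(L-d)} \bigr)^i = \sum_{i \geq 1} 2^{(5L - 7d/4)i} < 1.
\]
Fix subspaces for which it does not occur.

Call the sets $(a + U(b)) \times \{b\}$ \emph{horizontal lines} of $V^2$, and the sets $\{a\} \times (b + U(a))$ \emph{vertical lines}. We claim that every nonempty $Y \subseteq V^2$ of size at most $z$ meets some line in at least $1$ and at most $16$ points. Suppose not, and let $A$ and $B$ be the first and second projections of $Y$. By symmetry, assume $|A| \leq |B|$. For every $b \in B$, some horizontal line at height $b$ contains $17$ points of $Y$. The differences of their first coordinates lie in $U(b) \cap (A+A)$ and span a space of dimension at least five. This contradicts the choice of subspaces.

Join two points of $V^2$ if they lie on a common line. This graph has degree at most $2^{L+1}$. A connected set of size $z$ is traced by a walk of length $2z$, so there are at most $2^{2d} 2^{(2L+2)z}$ such sets. Choose $H_0 : V^2 \to \Omega$ uniformly at random. The probability that it maps one of these sets into some $E$ as in the statement is at most $2^{|\Omega| + 2d - z}$, which is less than $1$ for large $d$. So we can fix $H_0$ such that, for every such $E$, all components of $H_0^{-1}(E)$ have fewer than $z$ points.

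Now fix $E$. Any nonempty subset of $H_0^{-1}(E)$ meets some line in between $1$ and $16$ points: apply the claim to one of its components, noting that a line meets at most one component. Starting with $H_0^{-1}(E)$, assign these points to that line, remove them, and repeat. No line is used twice. Thus every point of $H_0^{-1}(E)$ is assigned to a line through it, and no line receives more than $16$ points.

Let $s = 2|V|$, and view a string $y \in \{0,1\}^s$ as two families of bits $(y_v)$ and $(y'_v)$ indexed by $V$. Associate with $y$ the point $(a,b) = (\sum_v y_v v, \sum_v y'_v v)$, and put $H(y) = H_0(a,b)$.

The first rule reads all the $y'_v$, and so learns $b$. It then reads all the $y_v$ except those indexed by a fixed basis of $U(b)$. The $2^L$ ways of completing the string correspond bijectively to the points of the horizontal line through $(a,b)$. The rule guesses the remaining $L$ bits in turn, by majority vote among the points assigned to that line that are consistent with the bits read so far. (It guesses $0$ in case of a tie.) If $(a,b)$ is assigned to that line, each mistake at least halves a nonempty set of at most $16$ candidates, so there are at most four mistakes. The second rule does the same with vertical lines.
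\end{proof}

All the objects in the lemma are finite, so they can be computed by exhaustive search.

\begin{proof}[Proof of Theorem~\ref{kl:thm}]
Suppose that a computable $\delta$-supermartingale $M$ shows that $x$ is not almost Schnorr random. Adding $1$, we may assume $M \geq 1$. The number $\phi(\sigma) = (M(\sigma 1) - M(\sigma 0))/(2M(\sigma))$ lies in $[-1,1]$, and (\ref{super:eq}) gives
\[
M(\sigma b)/M(\sigma) \leq 1 + (2b-1)\phi(\sigma) - \delta|\phi(\sigma)|.
\]
Compute a rational $f(\sigma) \in [-1,1]$ within $2^{-|\sigma|}$ of $\phi(\sigma)$, and put
\[
f_j = f(x \rs j), \qquad \Gamma_n = \sum_{j<n} (r_j f_j - \delta |f_j|).
\]
Then $\ln M(x \rs n) - O(1) \leq \Gamma_n \leq n$. So there is an order $g$ such that $\Gamma_n \geq g(n)$ for infinitely many $n$.

We define computable sequences of positions $(p_m)$ and $(q_m)$, starting with $p_0 = 0$ and $p_1 = 1$. Once $p_m$ is known, let
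\[
L_m = 3p_m + 16, \qquad G_m = \lceil 10(2L_m+3)/\delta \rceil,
\]
and choose $q_m$, larger than $p_m$ and all earlier $q_i$, with $g(q_m) \geq p_m + G_m$.

The \emph{randomized rule of stage $m$} is given $x \rs p_m$ and reads the digits in $[p_m, q_{m+1})$ from left to right. At position $j$, independently with probability $|f_j|$, it guesses that $r_j = \operatorname{sgn} f_j$. Only finitely many rational probabilities can occur. So its random choices can be determined by a uniformly distributed seed in a finite set $\Omega_m$ that does not depend on $x$. Apply Lemma~\ref{seed:lemma} to $L_m$ and $\Omega_m$ to obtain $s_m$ and $H_m$, and put $p_{m+2} = q_{m+1} + s_m$. This completes the recursion.

Call a seed \emph{successful} if, at some moment in stage $m$, the randomized rule has made some number $\nu$ of guesses and has score at least $\delta\nu/2 + L_m$. The set $E_m$ of unsuccessful seeds is computable from $m$ and $x \rs q_{m+1}$.

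Call $m$ \emph{good} if $\Gamma_n \geq g(n)$ for some $n \in [q_m, q_{m+1})$. There are infinitely many good stages. For such $m$ and $n$ we have $\Gamma_n - \Gamma_{p_m} \geq G_m$. Put $c_j = r_j \operatorname{sgn} f_j$, and let $X$ be the sum of $c_j - \delta/2$ over the positions $j \in [p_m, n)$ at which a guess is made. Take $t = \delta/5$. Since $\exp(y) \leq 1 + y + y^2$ for $|y| \leq 1$,
\begin{align*}
\mathbb E \exp(-tX) &= \prod_{p_m \leq j < n} \Bigl( 1 + |f_j| \bigl( \exp(-t(c_j - \delta/2)) - 1 \bigr) \Bigr) \\
&\leq \exp\Bigl( -t \sum_{p_m \leq j < n} |f_j| \bigl( c_j - \tfrac{\delta}{2} - \tfrac{9t}{4} \bigr) \Bigr) \leq \exp(-tG_m).
\end{align*}
Thus $X \leq G_m/2$ with probability at most $\exp(-\delta G_m/10) \leq 2^{-2L_m-3}$. As $G_m/2 \geq L_m$, every good stage satisfies
\begin{equation}
\label{bad:eq}
|E_m| \leq 2^{-2L_m-3} |\Omega_m|.
\end{equation}

Choose a parity that contains infinitely many good stages. We describe three computable guessing rules that work through the stages of that parity. Each begins stage $m$ having read exactly $x \rs p_m$. Let $y$ be the string of digits of $x$ in $[q_{m+1}, p_{m+2})$. The first rule reads $y$ and then runs the randomized rule with seed $H_m(y)$. The other two read up to $x \rs q_{m+1}$ and compute $E_m$. If (\ref{bad:eq}) holds, they then apply to $y$ the two rules that Lemma~\ref{seed:lemma} provides for $E_m$. All three finish the stage by reading any remaining digits below $p_{m+2}$.

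Let $m$ be a good stage of the chosen parity. Each rule has made at most $p_m$ guesses before it. If $H_m(y) \notin E_m$, then after some $\nu \geq L_m$ further guesses the first rule has total score at least
\[
\delta\nu/2 + L_m - p_m \geq \delta(\nu + p_m)/2.
\]
If $H_m(y) \in E_m$, then after $L_m$ further guesses one of the other rules has total score at least
\[
L_m - 8 - p_m = (L_m + p_m)/2.
\]
So, for arbitrarily large $n$, one fixed rule has score at least $\delta n/2$ after $n$ guesses. Hence $x$ is not Kolmogorov--Loveland stochastic.
\end{proof}

Rules that read from left to right cannot use this trick. To defeat them, we use the fact that a rule which has just selected very many digits can be ignored for a while.

\begin{proof}[Proof of Theorem~\ref{mwc:thm}]
List the partial computable left-to-right rules as $F_1, F_2, \ldots$, and make them total, noneffectively, by not selecting where they are undefined. Computably divide the positions into stages $m = 1, 2, \ldots$, with stage $m$ consisting of $m+1$ consecutive nonempty blocks. Make each block at least $8m^2$ times as long as the later blocks of its own stage and all blocks of earlier stages put together.

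We define $x$ one digit at a time. At the start of stage $m$, the rules $F_1, \ldots, F_m$, and only those, are \emph{awake}. A digit is \emph{counted} for $F_i$ if $F_i$ is awake and selects it. If a fraction at least $1/(4m)$ of a block is counted for $F_i$, then $F_i$ falls asleep at the end of that block, for the rest of the stage. If $a$ ones and $b$ zeros have been counted for $F_i$ so far, put
\[
Z_i = \int_0^1 (2p)^a (2-2p)^b \, dp = \frac{2^{a+b}}{(a+b+1)\binom{a+b}{a}}.
\]
The current value of $Z = \sum_i 2^{-i} Z_i$ is the mean of its two possible values after the next digit. Let that digit be $1$ unless this would increase $Z$, and let it be $0$ otherwise. Then $Z \leq 1$ throughout, and every digit counted for no rule is $1$.

Since $Z_i$ is bounded, Stirling's formula shows that ones have limiting frequency $1/2$ among the digits counted for $F_i$, if there are infinitely many. In a stage $m \geq i$, the number of digits that $F_i$ selects while asleep is at most $1/m$ times the number counted for it earlier in that stage. So if $F_i$ selects infinitely many digits, the uncounted ones have density zero among them. Hence $x$ is Mises--Wald--Church stochastic.

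On the other hand, stage $m$ has a block at whose end no rule falls asleep. At least three quarters of the digits in that block are counted for no rule, and so are ones. Let $\pi$ be the computable permutation of $\NN$ that lists the positions stage by stage, taking the blocks of each stage from last to first. When $\pi$ finishes listing the block just found, at least $\frac34 \cdot \frac89 = \frac23$ of the digits listed are ones. The fractional part of $2^j x$ is at least $1/2$ exactly when $x_j = 1$. So $(2^{\pi(n)} x)$ is not uniformly distributed modulo one.
\end{proof}

The last paragraph shows that $x$ is not even \emph{injection stochastic}: its digits violate the law of large numbers along a computable injection. Whether a Mises--Wald--Church stochastic real can do this was left open in \cite{km}.

\section{UD random reals with biased digits}
\label{bias:section}

Avigad's construction of a UD random real that is not Kurtz random rests on a Fourier decay criterion of Lyons \cite{lyons}. Theorem~\ref{main:thm} gives a criterion in which no rate appears.

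\begin{theorem}
\label{measure:thm}
Let $\mu$ be a probability measure on binary sequences such that $\mu(x_n = 1 \mid x \rs n) \to 1/2$ for $\mu$-almost every $x$. Then $\mu$-almost every $x$ is almost Schnorr random. Moreover, for every Koksma sequence $(u_n)$, effective or not, $(u_n(x))$ is uniformly distributed modulo one for $\mu$-almost every $x$.
\end{theorem}

\begin{proof}
Let $M$ be any $\delta$-supermartingale. Given $n_0$, let $\tau$ be the least $n \geq n_0$ with $|2\mu(x_n = 1 \mid x \rs n) - 1| > \delta$, or infinity if there is none. For $n \geq n_0$, the process $M(x \rs \min(n,\tau))$ is a nonnegative supermartingale under $\mu$, so it is almost surely bounded. Almost every $x$ has $\tau = \infty$ for some $n_0$. Hence $M$ is bounded along almost every $x$.

It follows that almost every $x$ is almost Schnorr random relative to any given oracle. Every Koksma sequence is effective relative to some oracle, and the proof of Theorem~\ref{main:thm} relativizes.
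\end{proof}

For independent digits, with $\mu(x_n = 1) = p_n$, the hypothesis is also necessary. If $p_n$ does not tend to $1/2$, choose a subsequence $p_{n_i} \to p \neq 1/2$. By the strong law of large numbers, $(2^{n_i} x)$ then almost surely fails to be uniformly distributed. Note also that, for independent digits,
\[
|\hat\mu(2^n)| \geq |2p_n - 1| \prod_{i \geq 2} \cos(\pi 2^{-i}) = \frac{2}{\pi} \, |2p_n - 1|.
\]
So the theorem covers measures whose Fourier coefficients decay arbitrarily slowly.

Coins with vanishing bias were used by van Lambalgen \cite{vl} and Shen \cite{shen} to separate stochasticity from randomness. They now serve the same purpose for uniform distribution.

\begin{theorem}
\label{ville:thm}
Let $g : \NN \to \NN$ satisfy $g(n) \leq n$, and let
\[
C_g = \Bigl\{ x \st \sum_{j<n} r_j \geq g(n) \mbox{ for every } n \Bigr\}.
\]
Then $C_g$ contains a UD random real if and only if $g(n) = o(n)$. In that case $C_g$ carries a probability measure satisfying both conclusions of Theorem~\ref{measure:thm}.
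\end{theorem}

\begin{proof}
The digits of a UD random real satisfy the law of large numbers, so the condition is necessary. Conversely, suppose $g(n) = o(n)$. Take independent digits such that $r_j$ has mean
\[
\gamma_j = \min\Bigl( 1, \; \sup_{n > j} \frac{g(n) + n^{2/3}}{n} \Bigr).
\]
Then $\gamma_j \to 0$, and $\sum_{j<n} \gamma_j \geq g(n) + n^{2/3}$ for large $n$. For such $n$, Hoeffding's inequality bounds the probability that $\sum_{j<n} r_j < g(n)$ by $\exp(-n^{1/3}/2)$. Choose $n_0$ so that these bounds apply for $n > n_0$ and have sum less than $1$. Now change $\gamma_j$ to $1$ for $j < n_0$. The resulting measure satisfies the hypothesis of Theorem~\ref{measure:thm} and gives $C_g$ positive probability. Conditioning on $C_g$ preserves both conclusions.
\end{proof}

The case $g = 0$ answers Avigad's question about reals whose initial segments contain at least as many ones as zeros, including its version for measures. The set $C_0$ is effectively closed and has Lebesgue measure zero. So there are reals that are almost Schnorr random, and hence satisfy Koksma's theorem for all effective Koksma sequences, but are neither Kurtz random nor Schnorr random. This settles the question in \cite{bg}.

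\section{Final comments}

Schnorr randomness and Kolmogorov--Loveland stochasticity each imply almost Schnorr randomness, which in turn implies UD randomness. The last implication is strict. Avigad \cite[Section 3]{avigad} gives UD random reals in which, at an infinite computable set of positions, the digit repeats a specified earlier one. At each of these positions, a $\delta$-supermartingale can multiply its capital by $2/(1+\delta)$.

For linear sequences, Theorem~\ref{exact:thm} supplies the exact condition. Its proof uses the additive structure of the frequencies, and for nonlinear sequences we have obtained only a sufficient condition. This leaves the following question:
\begin{quote}
Is there a class of tests, analogous to the Wiener tests, that characterizes the reals satisfying Koksma's theorem for all effective Koksma sequences?
\end{quote}

\end{document}
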